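\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\ut}{\underline t}
\newcommand{\um}{\underline m}
\newcommand{\uu}{\underline u}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}
{\par\smallskip\noindent{\bf Remark.}}{\smallskip\par}

\title{The Poincar\'e series determines any finite collection of plane
valuations up to a reweighting and a slide\footnote{Math. Subject Class.
14H20, 13A18, 32S45. Keywords: Poincar\'e series, plane valuations, splice
diagrams.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

Yamamoto \cite{Y} proved that an algebraic link can be recovered from its
multivariable Alexander polynomial. By \cite{duke}, this amounts to recovering
the topology of a plane curve singularity from the Poincar\'e series of the
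valuations given by its branches. Campillo, Delgado and Gusein-Zade
\cite{FAOM} proved the corresponding statement for divisorial valuations. With
Hernando \cite{CDGH}, they extended it to all collections which contain no
curve valuation of rank one. When curve valuations are mixed with others, the
statement fails: \cite{FAOM} ends with infinitely many pairs, each made of a
curve and a divisor, which share one series. Later papers excluded mixed
collections (see \cite[Remark~4]{WP}) or treated them by finer invariants,
such as the Hilbert function \cite{Hilb}. To our knowledge, it has remained
open which mixed collections are determined by the Poincar\'e series itself,
and what is lost for the others.

Here we find all coincidences between Poincar\'e series of finite collections
of plane valuations. The valuations may be of any kind and rank, they need not
be normalized, and one is not told which variables belong to curves.
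Theorem~\ref{main} says that two collections have the same series if and only
if their diagrams are related by two explicit operations, a \emph{reweighting}
and a \emph{slide}. Both are trivial in the absence of curves, which gives
back the theorems on divisorial and other non-curve valuations from
\cite{FAOM} and \cite{CDGH}. Slides account for the example in \cite{FAOM},
and reweightings produce examples of a different nature. For curves and
divisors in the usual normalization, Theorem~\ref{ord} gives a necessary and
sufficient condition for the series to determine the minimal resolution. If
there are at least two curves, the condition is that no divisor of the
collection lies on the chain of the dual graph joining one of the curves to
the nearest branching vertex, this vertex included. If there is exactly one
curve, an arithmetic condition has to be added.

We use the product formula of \cite{CDGH} and the splice diagrams of Eisenbud
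and Neumann \cite{EN}, and we view valuations as points of a tree, as in
\cite{FJ}. The idea of following the ratios of the exponents along the dual
graph is taken from \cite{FAOM}. The proofs in \cite{FAOM} and \cite{CDGH} go
on to remove valuations by projection formulae. We instead recover the whole
unweighted tree at once, and then solve for its weights.

\medskip

Let $\OO=\C[[x,y]]$. (Valuations on $\OO_{\C^2,0}$ extend to this ring, and
the formula (\ref{prod}) below holds in both rings \cite{CDGH}. Formal curve
valuations become curve valuations.) Fix an ordered field $K\supset\R$. For
instance, $\R(\varepsilon)$ with $\varepsilon$ infinitesimal contains a copy
of the value group of every plane valuation. A \emph{valuation} is a map
$v:\OO\to K_{\ge0}\cup\{\infty\}$ with $v(fg)=v(f)+v(g)$,
$v(f+g)\ge\min\{v(f),v(g)\}$, $v(\C^*)=0$ and $v(0)=\infty$, which is positive
and not identically infinite on the maximal ideal. A \emph{collection} is a
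tuple $V=(v_1,\dots,v_r)$, $r\geq1$, of pairwise non-proportional valuations.
For $\uu\in K^r$ and $I\subset I_0=\{1,\dots,r\}$, let $J^{+I}(\uu)$ consist
of the $f$ with $v_i(f)\ge u_i$ for all $i$ and $v_i(f)>u_i$ for $i\in I$.
Following \cite{CDGH}, the \emph{Poincar\'e series} of $V$ is
$$
P_V(\ut)=\sum_{\uu}\Big(\sum_{I\subset I_0}(-1)^{|I|}
\dim J^{+I}(\uu)/J^{+I_0}(\uu)\Big)\,\ut^{\,\uu},
$$
where $\uu$ runs over the product of the semigroups of values. For integer
valued valuations this is the series considered in \cite{duke,FAOM}.

We write $w_C$ for the order of vanishing on a parametrization of a branch
$C$, and $v_E$ for the order of vanishing along an exceptional component $E$.
By the classification of plane valuations (\cite{Sp}, \cite[Section~2]{CDGH}),
each valuation is of one of three kinds.
\begin{itemize}
\item A \emph{curve valuation} is a positive multiple of some $w_C$.
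\item A \emph{monomial valuation} is one which, for some modification $\pi$ of
the plane and some curve $Z$, is monomial in local coordinates adapted to a
normal crossing of $\pi^{-1}(Z)$. These are the divisorial valuations, the
irrational ones and all those of rank two.
\item An \emph{infinite valuation} is one whose sequence of centres produces
infinitely many Puiseux pairs.
\end{itemize}

Given $V$, choose a modification $\pi$ and a reduced curve $Z$ such that
$\pi^{-1}(Z)$ has normal crossings, $Z$ contains the branches of the curve
valuations, and each monomial valuation of $V$ is monomial at a double point
of $\pi^{-1}(Z)$. Blow up, in addition, all the centres of the infinite
valuations. The dual graph of $\pi^{-1}(Z)$ is then a locally finite tree with
one \emph{end at infinity} for each infinite valuation. Add to $Z$ curvettes
at the dead ends, so that all vertices of valency one are branches of $Z$, and
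erase the vertices of valency two. We obtain a tree $\Delta$. Its vertices are
\emph{leaves} (branches of $Z$) and \emph{nodes} (exceptional components of
valency at least three). For a vertex $\sigma$, let $\delta_\sigma$ be its
valency, and let $h_\sigma$ be an equation of the branch if $\sigma$ is a
leaf, and of a general curvette if $\sigma$ is a node.

A \emph{direction} at a point $p$ of $\Delta$ is a component of
$\Delta\setminus\{p\}$. The \emph{weight} of a direction at a node is the
determinant of minus the intersection matrix of the exceptional components
lying in it. It is not affected by blowing-ups, so it can be computed at a
finite stage. For an edge $[p,q]$ we always denote by $a$ and $b$ its weights
at $p$ and $q$, and by $A$ and $B$ the products of the remaining weights at
$p$ and $q$. At a leaf this product is $1$. The following facts are standard
(\cite{EN}, \cite[Appendix]{NW}).
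\begin{itemize}
\item[(A)] The weights at a node are pairwise coprime, and at most two of them
exceed $1$. If $p$ and $q$ are adjacent nodes, then $ab>AB$.
\item[(B)] The intersection number of the curvettes or branches at two
vertices is the product of the weights adjacent to, but not on, the geodesic
between them. This also holds before the vertices of valency two are erased,
and then $ab-AB=1$ for adjacent exceptional components.
\item[(C)] The directions of weight greater than $1$ at an exceptional
component are those in which it meets other components in the smallest
modification containing it. In particular, sufficiently far along an end at
infinity, the weights pointing to that end are equal to $1$.
\end{itemize}

Let $v$ be monomial at a double point of the chain which was replaced by the
edge $[p,q]$. Its \emph{coordinates} are $\xi=v(h_p)/A$ and $\eta=v(h_q)/B$.
Let $\ell_\sigma$ be the product of the weights adjacent to, but not on, the
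path from a vertex $\sigma$ to the middle of the edge. On the functions
$h_\sigma$, the valuation $v$ is a linear combination of the orders along two
adjacent components of the chain. Hence (B) gives
\begin{equation}\label{val}
v(h_\sigma)=\xi\,\ell_\sigma\ \text{ on the side of }p,\qquad
v(h_\sigma)=\eta\,\ell_\sigma\ \text{ on the side of }q.
\end{equation}
Again by (B), the coordinate vectors of the components of the chain form a
regular subdivision of the cone
\begin{equation}\label{cone}
A/a\ \le\ \eta/\xi\ \le\ b/B,
\end{equation}
where an inequality is dropped if the corresponding vertex is a leaf. Thus
each positive pair satisfying (\ref{cone}) belongs to exactly one valuation,
and the pairs of coprime integers belong to the valuations $v_E$. We regard
the slope $\eta/\xi$ as the \emph{position} of $v$ on the edge. Equality in
(\ref{cone}) means that $v$ lies at a node. If $q$ is a leaf, we place the
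curve valuation $\xi w_q$ at $q$ and give it the coordinates $(\xi,\infty)$.
An infinite valuation is placed at its end at infinity. It satisfies the first
equation in (\ref{val}), with $\xi=v(h_p)/A$, for each edge $[p,q]$ pointing
to that end.

Every finite tree without vertices of valency two, weighted according to (A),
comes from a pair $(\pi,Z)$, and it determines the dual graph up to
blowing-ups of double points \cite{EN}. We recall the reason. Leave any node
along an edge of weight $1$. If this edge leads to a node, its weight there
exceeds $1$ by (A), so we can continue along another edge of weight $1$. We
finally reach a leaf. Remove it, and erase the adjacent node if its valency
drops to two. The smaller tree satisfies (A), and the leaf is restored by
adding to $Z$ a curvette of the divisor with the appropriate coordinates. The
induction starts with a single edge, for which $Z=\{xy=0\}$.

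Call a direction \emph{occupied} if a valuation of $V$ lies in it, possibly at
infinity. By (C), an unoccupied direction of weight $1$ at a node can be
contracted, its branches being dropped from $Z$. After finitely many such
steps,
\begin{itemize}
\item[(R)] every unoccupied direction at a node has weight greater than $1$.
\end{itemize}
The resulting weighted tree, with the positions and coordinates of the $v_i$,
is the \emph{diagram} of $V$. It depends only on $V$: its nodes are the
divisors with at least three directions which have weight greater than $1$ or
lead to a valuation of $V$. Two collections have the same \emph{type} if their
diagrams are isomorphic. By the preceding paragraph, this means that they have
combinatorially equivalent resolutions on which the valuations are given by
the same numerical data. For collections made of valuations $v_E$ and $w_C$,
it is the combinatorial equivalence of minimal resolutions used in
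\cite{FAOM}.

A leaf which carries a curve valuation of $V$ is an \emph{arrow}. All other
vertices are called \emph{visible}. The \emph{exponent} of a visible vertex
$\sigma$ is $\um_\sigma=(v_1(h_\sigma),\dots,v_r(h_\sigma))$. In these terms,
Theorem~1 of \cite{CDGH}, which extends \cite{duke} and \cite{DG}, reads
\begin{equation}\label{prod}
P_V(\ut)=\prod_{\sigma\ \mathrm{visible}}
\big(1-\ut^{\,\um_\sigma}\big)^{\delta_\sigma-2}.
\end{equation}
(In \cite{CDGH} the product runs over all components of a resolution, and
those of valency two contribute $1$. The factors of the dead ends, together
with the additional factors of the rank two valuations attached to curves, are
the factors of our visible leaves.)

Let $T\subset\Delta$ be the convex hull of the positions of the $v_i$. A node
is \emph{inner} if at least two of its directions are occupied, and
\emph{outer} otherwise. By (A) and (R), an outer node has exactly two
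unoccupied directions and one occupied direction, the latter of weight $1$. A
\emph{tail} is a closed edge one of whose vertices is an arrow. The other
vertex is its \emph{base}. We can now describe the two operations.

A \emph{slide} keeps the weighted tree, its arrows, and the valuations outside
the tails. It replaces each valuation lying on a tail with base $p$ by a
valuation which lies on some tail with base $p$ and has the same value on
$h_p$. Every arrow must again carry a valuation. If $\Delta$ is a single edge
with two arrows, only this last requirement is imposed.

A \emph{reweighting} is given by a number $\lambda_C\in\Q_{>0}$ for each arrow
$C$. If there are no inner nodes, we allow only the identity. For a part $e$
of the tree, let $\lambda(e)$ be the product of the $\lambda_C$ over the
arrows in $e$.
\begin{itemize}
\item At each inner node, the weight of each direction $e$ is multiplied by
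$\lambda(e)$. The weights at outer nodes are kept.
\item A valuation which is not infinite lies on an edge $[p,q]$ meeting $T$ in
more than one point. Let $\lambda_p$ and $\lambda_q$ be the values of
$\lambda$ on the two sides of this edge. The coordinates $(\xi,\eta)$ are
replaced by $(\xi/\lambda_p,\ \eta/\lambda_q)$.
\item An infinite valuation stays at its end, and its coordinate $\xi$ on a
distant edge $[p,q]$ pointing to that end is replaced by $\xi/\lambda_p$.
\end{itemize}
We require the new weights to be integers satisfying (A), and the new
coordinates to satisfy (\ref{cone}). If $p$ is inner, then $A$ and $a$ become
$\lambda_pA$ and $\lambda_qa$. So the inequality in (\ref{cone}) at an inner
node is preserved, together with its case of equality and the value $v(h_p)$.
In particular, the choice of the edge does not matter. The inequality $ab>AB$
between two inner nodes is preserved as well. The model for a reweighting is
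the substitution $x\mapsto x^\lambda$ when $\{x=0\}$ is one of the curves; see
Figure~\ref{fig}.

\begin{theorem}\label{main}
Two collections $V$ and $V'$ of plane valuations have the same Poincar\'e
series if and only if the diagram of $V'$ is obtained from the diagram of $V$
by a reweighting followed by a slide.
\end{theorem}

The proof rests on three lemmas. The first is a version of the monotonicity
used in \cite{FAOM}, with the valuation moving and the vertices fixed.

\begin{lemma}\label{ratio}
Let $\sigma\ne\sigma'$ be vertices, and let $v$ be a valuation on $\Delta$
which is finite on $h_\sigma$ and $h_{\sigma'}$. The ratio
$v(h_\sigma)/v(h_{\sigma'})$ depends only on the projection of the position of
$v$ to the geodesic $[\sigma,\sigma']$. It strictly decreases as this
projection moves from $\sigma$ to $\sigma'$. For an edge $[p,q]$, the ratio
$v(h_p)/v(h_q)$ equals $a/B$ if $v$ projects to the node $p$, and $A/b$ if $v$
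projects to the node $q$.
\end{lemma}

\begin{proof}
If $v$ lies on the edge $[p,q]$, then $v(h_p)/v(h_q)=A\xi/(B\eta)$, which
strictly decreases with the slope. If $v$ lies beyond $p$ or beyond $q$, then
(\ref{val}), applied to the edge carrying $v$ or to a distant edge pointing to
$v$, gives the stated values. They agree with the values at the endpoints in
(\ref{cone}). The general case follows by multiplying over the edges of
$[\sigma,\sigma']$.
\end{proof}

For a visible vertex $q$, let $N(q)$ consist of $q$ and all vertices in the
unoccupied directions at $q$. These directions contain neither arrows nor ends
at infinity, so $N(q)$ is a finite set of visible vertices.

\begin{lemma}\label{block}
The exponents of the vertices of $N(q)$ are distinct multiples of $\um_q$, and
$\um_q$ is the largest of them. For $\sigma\in N(q)\setminus\{q\}$, the
neighbour of $\sigma$ on the way to $q$ is the node of $N(q)$ with the
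smallest exponent exceeding $\um_\sigma$.
\end{lemma}

\begin{proof}
We may assume that $q$ is a node. Let $p$ be its neighbour in an unoccupied
direction. By Lemma~\ref{ratio}, $\um_p=(A/b)\,\um_q$. If $p$ is a leaf, this
is $\um_q/b$, with $b>1$ by (R). If $p$ is a node, it is outer and $a=1$. Then
$b>AB$, and so $\um_p<\um_q/B$.

Suppose that there are two such neighbours $p_1$ and $p_2$, with weights $b_1$
and $b_2$ at $q$. If both are leaves, their exponents differ, because $b_1$
and $b_2$ are coprime and exceed $1$. If $p_1$ is a node, the inequality
$b>AB$ gives $b_1>b_2$. Hence $p_2$ cannot also be a node, and
$\um_{p_1}<\um_q/b_2=\um_{p_2}<\um_q$. Thus at most one of the neighbours is a
node $p$, and the lemma follows by induction, applied to $N(p)$.
\end{proof}

\begin{lemma}\label{tree}
If $P_V=P_{V'}$, there is an isomorphism of the unweighted trees $\Delta$ and
$\Delta'$ which preserves the arrows, the exponents of the visible vertices
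and the occupied directions at the nodes. Arrows with a common base may be
matched arbitrarily.
\end{lemma}

\begin{proof}
A series has at most one factorization of the form
$\prod(1-\ut^{\,\um})^{k_{\um}}$. Indeed, semigroups of values are well
ordered, so two factorizations can be compared at the lexicographically least
exponent at which they differ. We show that no factors cancel in (\ref{prod})
and that the tree can be read from them.

Let first $r\ge2$, so that $T$ is not a point. Divide the visible vertices
into \emph{blocks} according to their nearest point $X$ in $T$, and name each
block by this point. Either $X$ is a node $q$, or $X$ is an extremity of $T$
inside an edge. In the second case let $q$ be the vertex of this edge on the
side away from $T$. In both cases the block is $N(q)$, and we call $q$ its
\emph{top}.

Let $\sigma$ and $\sigma'$ lie in different blocks $X$ and $Y$. The projection
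of $T$ to $[\sigma,\sigma']$ is $[X,Y]$, so both $X$ and $Y$ are projections
of valuations of $V$. By Lemma~\ref{ratio}, $\um_\sigma$ and $\um_{\sigma'}$
are not proportional. Together with Lemma~\ref{block}, this shows that all
exponents are distinct and that the blocks are the classes of proportional
exponents. The series therefore gives the visible vertices, their valencies,
the blocks, their tops, and the edges inside each block.

Let $I(X,Y)$ be the set of indices $i$ for which
$v_i(h_\sigma)/v_i(h_{\sigma'})$ is not maximal. By Lemma~\ref{ratio}, it
consists of the $i$ such that $v_i$ lies in the direction from $X$ to $Y$. It
is not empty, and different directions at $X$ give disjoint sets. Hence, for
three distinct blocks, $X$ lies between $Y$ and $Y'$ if and only if
$I(X,Y)\neq I(X,Y')$. An edge between two different blocks joins their tops,
and it exists if and only if no third block lies between them. So we have
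found all edges between visible vertices.

Now let $r=1$, so that all nodes are outer. If $v_1$ lies at an arrow with
base $q$, the visible vertices form $N(q)$. If $v_1$ lies at infinity, they
form an increasing union of sets $N(q)$. Otherwise $v_1$ lies inside an edge
$[p,q]$, since every node has an occupied direction. The vertices $p$ and $q$
cannot both be nodes, for $a=b=1$ would contradict (A). Let $q$ be a leaf. If
$p$ is also a leaf, then $P_V=(1-t^\xi)^{-1}(1-t^\eta)^{-1}$. If $p$ is a
node, then $m_q=\eta>A\xi=m_p$ by (\ref{cone}), so $\Delta$ is $N(p)$ with one
leaf of larger exponent attached to $p$. In no case do factors cancel. The
series distinguishes the three possible locations of $v_1$: the product is
infinite for the second, and $\sum(\delta_\sigma-2)$ equals $-1$ for the first
and $-2$ for the third. Lemma~\ref{block} again gives the edges between
visible vertices.

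For any $r$, the number of arrows adjacent to a visible vertex $\sigma$ is
$\delta_\sigma$ minus the number of its visible neighbours. If there are no
visible vertices, $\Delta$ is a single edge with two arrows. Finally, the
direction from a node $q$ to an adjacent arrow is occupied, and by the
descriptions above the direction to a visible neighbour $p$ is unoccupied
exactly when $\um_p=c\,\um_q$ with $c<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that both operations preserve the exponents, and hence the
product (\ref{prod}). For a slide this follows from Lemma~\ref{ratio}, since
it changes neither the value at the base nor the projection to a geodesic
between visible vertices.

For a reweighting, take a valuation and the edge $[p,q]$ used to transform it.
Let $\sigma$ be a visible vertex on the side of $p$. The directions whose
weights enter $\ell_\sigma$ divide among themselves the arrows on this side.
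If one of them contains an arrow, its node is inner, because the direction
from that node to the edge is occupied too. Hence $\ell_\sigma$ is multiplied
by $\lambda_p$, and $\xi\ell_\sigma$ does not change. The side of $q$ is
treated in the same way. For an infinite valuation, this computation shows
that the result does not depend on the distant edge chosen, and the edge can
be taken beyond any given $\sigma$.

Conversely, let $P_V=P_{V'}$, and identify the two trees by Lemma~\ref{tree}.
They have the same inner nodes. For a node $q$ and a neighbour $p$, let
$\rho(q,p)$ be the weight at $q$ towards $p$ in $\Delta'$ divided by the same
weight in $\Delta$. If $q$ is outer and $p$ lies in its occupied direction,
then $\rho(q,p)=1$, both weights being $1$. In every other case $q$ has an
occupied direction not containing $p$. If moreover $p$ is visible,
Lemma~\ref{ratio} then gives $\min_i v_i(h_p)/v_i(h_q)=A/b$. The left hand
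side is the same for $V$ and $V'$, so
\begin{equation}\label{rec}
\rho(q,p)=\prod_{p'}\rho(p,p'),
\end{equation}
where $p'$ runs over the neighbours of $p$ other than $q$.

For a visible leaf $p$ this product is empty. By (C), we also have $\rho=1$ on
all sufficiently distant edges pointing to an end at infinity. By induction,
$\rho=1$ on every direction which contains no arrow. In particular, the
weights at the outer nodes agree.

Suppose that there are inner nodes. Then the base of every tail is inner,
since otherwise $T$ would be contained in that tail. Put $\lambda_C=\rho(q,C)$
for an arrow $C$ with base $q$. If a direction $e$ at an inner node contains
arrows, its first vertex is either an arrow or another inner node. By
(\ref{rec}) and induction, the ratio $\rho$ on $e$ equals $\lambda(e)$. So the
weights of $\Delta'$ are those prescribed by the numbers $\lambda_C$, and they
satisfy (A).

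Let $(\xi',\eta')$ be the transformed coordinates of $v_i$ on an edge $[p,q]$.
We have to check (\ref{cone}) only at an outer node, say $p$. The edge is then
the occupied direction of $p$, which contains all inner nodes, so $q$ is a
node. The computation at the beginning of the proof did not use (\ref{cone}).
Together with Lemma~\ref{ratio} for $\Delta'$, it gives
$$
\frac{A'\xi'}{B'\eta'}=\frac{v_i(h_p)}{v_i(h_q)}
=\frac{v'_i(h'_p)}{v'_i(h'_q)}\le\frac{a'}{B'},
$$
which is the required inequality. Thus the $\lambda_C$ define a reweighting.
If there are no inner nodes, the weights already agree and we take the
identity.

After this reweighting, $v_i$ and $v_i'$ lie on the same weighted tree and
have the same values at all visible vertices. If there are no such vertices,
the collections differ by a slide by definition. Otherwise, by
Lemma~\ref{ratio}, $v_i$ and $v_i'$ have the same projection to the subtree
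spanned by the visible vertices, completed by its ends at infinity. If this
projection is not the base of a tail, they have the same position and the same
values, so they coincide. If it is a base $p$, both lie on tails with base $p$
and have the same value on $h_p$. Hence the collections differ by a slide.
\end{proof}

\medskip

We now turn to the setting of \cite{FAOM}. Call a collection \emph{ordinary}
if it consists of valuations $v_E$ and $w_C$, without rescaling. Its diagram
comes from its minimal resolution. In the dual graph of this resolution, the
tail of a curve is the chain from its arrow to the first vertex of valency at
least three, this vertex included and arrows counted in the valency. If there
is no such vertex, the tail is the whole graph.

Some notation is needed when there is only one curve $C$. For a divisor $E$,
let $\alpha_E$ be its weight towards $C$ and $\beta_E$ the product of its
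other weights. These are the coordinates of $v_E$ on the edge leading from $E$
towards $C$. By (C), the nodes with two weights greater than $1$ not directed
to $C$ are the rupture vertices of the minimal resolution of $C$ alone. We
call them \emph{rupture nodes}. They have $\alpha=1$, they lie on one geodesic
ending at $C$, and they exist exactly when $C$ is singular. In that case let
$\tau$ be the one nearest to $C$.

\begin{theorem}\label{ord}
Let $V$ be an ordinary collection of $r$ valuations, $s$ of which are curve
valuations.
\begin{itemize}
\item[\rm(a)] If a divisorial valuation of $V$ lies on a tail, then ordinary
collections of infinitely many types have the series $P_V$.
\item[\rm(b)] If none does, and $s\ne1$ or $r=1$, then every ordinary
collection with the series $P_V$ has the type of $V$.
\item[\rm(c)] If none does and $s=1<r$, then there are finitely many types of
ordinary collections with the series $P_V$. They correspond bijectively to the
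positive fractions $\lambda=k/n$, in lowest terms, such that
\begin{itemize}
\item[\rm(i)] $n\mid\alpha_q$ and $\gcd(k,\beta_q)=1$ for every inner node
$q$;
\item[\rm(ii)] $k\mid\beta_E$ and $\gcd(n,\alpha_E)=1$ for every $v_E$ in $V$;
\item[\rm(iii)] if $C$ is singular, $v_E(h_C)\ge\lambda\,v_E(h_\tau)$ for
every $v_E$ in $V$.
\end{itemize}
In particular, $P_V$ determines the type of $V$ if and only if $\lambda=1$ is
the only such fraction.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let the divisorial valuation have the coordinates $(\xi,\eta)$ on the tail
$[p,C]$. Replace them by $(\xi,\eta+j\xi)$, where $j$ is a large integer. This
is a slide and it gives an ordinary collection. The value on $h_C$ becomes
$\eta+j\xi$, so we obtain infinitely many types.

(b) If $s=0$, both operations are trivial. If $s>0$ and there are no inner
nodes, all valuations lie on one tail. Then $V$ consists of one branch or of
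two smooth transversal branches, and a slide which gives an ordinary
collection does not change the type.

Assume now that $s>0$ and that there are inner nodes, and let $V'$ be ordinary
with $P_{V'}=P_V$. Exactly $s$ valuations of $V$ lie on the $s$ tails, and a
reweighting does not change this. The slide given by Theorem~\ref{main} must
leave a valuation at every arrow, so it can only permute the arrows with a
common base. By Lemma~\ref{tree}, we may match the arrows so that $v_i$ and
$v_i'$ lie at the same one. With this matching, the proof of
Theorem~\ref{main} shows that $V'$ is obtained from $V$ by a reweighting
alone.

Let $\Lambda=\prod_C\lambda_C$. The coordinates $(1,\infty)$ of $w_C$ become
$(\lambda_C/\Lambda,\infty)$. Since $V'$ is ordinary, $\lambda_C=\Lambda$ for
all $C$, and therefore $\Lambda^s=\Lambda$. For $s\ge2$ it follows that all
$\lambda_C$ are equal to $1$.

(c) The base of the tail is an inner node. By the argument just given, we have
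to find the numbers $\lambda=\lambda_C$ which define a reweighting with an
ordinary result. Each of them is realized by a collection, since every finite
tree satisfying (A) comes from a pair $(\pi,Z)$. Different numbers give
different types, since $v_E(h_C)$ is divided by $\lambda$.

At an inner node $q$ only the weight $\alpha_q$ changes, and it becomes
$\lambda\alpha_q$. This is an integer coprime to the other weights exactly
when (i) holds. The coordinates of $v_E$ become $(\alpha_E,\beta_E/\lambda)$,
and these are coprime integers exactly when (ii) holds. Conditions (i) and
(ii) leave finitely many $\lambda$. Assuming them, we show that (iii) is
equivalent to the remaining requirements in (A) and (\ref{cone}).

Every outer node is a rupture node. So, if $C$ is smooth, all nodes are inner
and each has at most one weight greater than $1$ not directed to $C$. The
remaining requirements then hold automatically.

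Let $C$ be singular, and put $R(v)=v(h_C)/v(h_\tau)$. In its own minimal
resolution, $C$ is a curvette of $\tau$, so $R(v_\tau)=1$. By
Lemma~\ref{ratio}, $R(v)$ depends only on the projection of $v$ to $[\tau,C]$
and strictly increases along this geodesic.

Suppose that some rupture node is inner. Its weight towards $C$ has to remain
equal to $1$, so the only reweighting is $\lambda=1$. On the other hand, some
$v_E$ of $V$ projects to $\tau$, so (iii) says that $\lambda\le1$, while (i)
gives $n=1$. Thus (iii) also holds only for $\lambda=1$.

Suppose that no rupture node is inner. Then every node keeps at most two
weights greater than $1$. The only inequalities that can fail are those on the
edge $[\tau,q]$ leading to the first inner node $q$. On this edge $a=1$. Since
$v_\tau(h_C)=v_\tau(h_\tau)$, we have $\ell_C=1$ in (\ref{val}), and hence
$R=\eta/(A\xi)$. After the reweighting, the inequality in (\ref{cone}) at
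$\tau$ reads $R(v_E)\ge\lambda$ for the valuations $v_E$ of $V$ on this edge.
The inequality in (A) reads $b>\lambda AB$, that is, $R(v_q)>\lambda$. By
monotonicity, these inequalities imply (iii).

Conversely, assume (iii). Since $q$ is inner, some $v_E$ of $V$ projects to a
point of $[\tau,q]$, so $R(v_q)\ge\lambda$. It remains to exclude the equality
$b=\lambda AB$. By (i), $\lambda B$ is an integer coprime to $b$. The equality
would therefore give $\lambda B=1$ and $b=A$, contrary to $b>AB$.
\end{proof}

\begin{remark}
The proof of (b) uses only the normalization of the curve valuations. So (b)
remains true when the other valuations are of any kind and any normalization,
provided that none of them lies on a tail. In case (a), on the other hand, the
series need not determine even the curve. The polynomial $1+t_1t_2t_3^3$ is
the series of the branches $x=0$ and $y^2=x$ together with the monomial
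valuation $v_3(x)=7$, $v_3(y)=3$. It is also the series of the branch $x=0$,
the multiplicity valuation and the branch $y^2=x^3$.
\end{remark}

\begin{remark}
Every positive integer occurs as the number of types in case (c). Let $M$ be
odd and let $C=\{x=0\}$. For a divisor $k$ of $M$, consider the divisorial
valuation $v$ shown in Figure~\ref{fig}, with
$$
v(x)=2M/k,\qquad v(y)=M,\qquad v(y^2-x^k)=2M+1.
$$
\begin{figure}[h]
\centering
\unitlength=1mm
\begin{picture}(100,26)(0,2)
\thicklines
\put(42,20){\vector(-1,0){26}}
\put(42,20){\line(1,0){36}}
\put(42,20){\line(0,-1){15}}
\thinlines
\put(42,20){\circle*{1.5}}
\put(78,20){\circle*{1.5}}
\put(42,5){\circle*{1.5}}
\put(62,20){\circle{2.5}}
\put(3,19){$x=0$}
\put(45,4){$y=0$}
\put(81,19){$y^2=x^k$}
\put(36,22){$k$}
\put(46,22){$1$}
\put(43.5,13){$2$}
\put(61,23){$v$}
\end{picture}
\caption{Diagrams related by reweightings.}\label{fig}
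\end{figure}
It does not lie on the tail. By (\ref{prod}), for every $k$ the series of the
pair $(w_C,v)$ is
$$
P(t,u)=\frac{1+tu^{M}}{1-t^2u^{2M+1}}\,.
$$
For $k=1$ we have $(\alpha_q,\beta_q)=(1,2)$ at the node and
$(\alpha_E,\beta_E)=(2M+1,M)$. By Theorem~\ref{ord}, there are no other
ordinary collections with this series, up to type. Taking $M=3^{j-1}$ gives
exactly $j$ types.
\end{remark}

\begin{remark}
In three variables the series of a single divisorial valuation does not
determine even the birational type of the divisor. Let $f$ be an irreducible
cubic form. For $g\in\C[[x,y,z]]$ with homogeneous components $g_d$, put
$v(g)=\min_d\,(d+\operatorname{ord}_f g_d)$. This is a divisorial valuation
with graded algebra $(\C[x,y,z]/(f))[U]$, where $\deg U=4$. Its series is
$(1-t^3)(1-t)^{-3}(1-t^4)^{-1}$ for every $f$. The divisor is birational to
the product of the cubic with a line, so it is rational if the cubic is
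singular and irrational if the cubic is smooth.
\end{remark}

\end{document}
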